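# An elementary proof of the simultaneous critical value theorems for $t$-tests in very high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Kosorok showed that critical values for a very large number of simultaneous $t$-tests can be chosen to control the false discovery rate, the tail probability of the false discovery proportion or the $k$-familywise error rate, and that these values can be estimated with strong consistency. We give a short, self-contained proof. For the first two criteria, the true and estimated critical values approach the same crossing point of a strictly increasing function, and no moderate deviation theory is needed. For the third, we prove the required tail approximation directly, by placing the self-normalized event between two events for ordinary sums. The deepest result used is the classical Berry–Esseen inequality. The proof also covers two-sample statistics.

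## 1. Introduction

Screening studies in genomics and imaging often compute one $t$-statistic for each of $m$ features, with $m$ far larger than the sample size $n$. Features whose statistics pass a common cut-off are reported. Let $R$ be the number reported and $V$ the number reported in error. Three standard measures of error are the false discovery rate $\mathrm{FDR}=E[V/\max(R,1)]$ of Benjamini and Hochberg [1], the tail probability $\mathrm{FDTP}=P(V\ge\alpha R)$, and the $k$-familywise error rate $k\text{-FWER}=P(V\ge k)$. For the last two, see Lehmann and Romano [9].

When the population is not normal, exact $p$-values are unavailable. Fan, Hall and Yao [5] and Liu and Shao [10] studied how many tests can then be calibrated by approximate ones. Cao and Kosorok [2] worked with the cut-off itself. Their Theorem 2.1 identifies a valid cut-off for each criterion, and their main result, Theorem 2.2, estimates it from the data. Their proof uses a non-uniform Berry–Esseen bound for nonlinear statistics, moderate deviations for non-central $t$-statistics, a functional central limit theorem for manageable arrays and a uniform law of the iterated logarithm. It treats independent hypotheses first and then passes to dependent ones.

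Later work such as [10] also takes self-normalized moderate deviations as an input. That theory is due to Shao [12] and Jing, Shao and Wang [8]. Wang [16] refined and simplified it, and Shao and Zhou [13] gave another proof through a randomized concentration inequality. The recent treatment of local dependence under fourth moments in [17] uses Stein's method and a recursion.

The proof given here needs none of these tools. It has three components.

1. A compactness argument replaces all uniform estimates for non-central $t$-statistics.
2. One monotone likelihood ratio locates the FDR and FDTP cut-offs, true and estimated, at once.
3. An elementary inequality bounds the self-normalized event by an event for a single Winsorized sum. This reduces the null tail estimate to Cramér's classical change of measure.

Several ingredients are borrowed. The limiting crossing point, and the hyperbolic cosine behind it, occur in Lemma A.7 of [2]. The role of monotone likelihood ratios is familiar from Sun and Cai [15] and Cao, Sun and Kosorok [3]. Deducing convergence of cut-offs from convergence of curves follows Genovese and Wasserman [6] and Storey, Taylor and Siegmund [14]. The statement of Lemma A.3 below is a special case of [8]. Tilting by $y-y^2/2$ and removing large summands by Cauchy–Schwarz are ideas from [8, 12]. We have not seen the Winsorized upper bound (A.4) used to prove this result.

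Section 2 states the one-sample theorems and Section 3 the two-sample theorem. Section 4 contains a brief discussion. All proofs are in the Appendix.

## 2. One-sample $t$-test

We first describe the model and the cut-offs that use the true distributions, and then their estimates.

### 2.1. Basic framework

We observe
$$X_{ij}=\mu_i+\epsilon_{ij},\qquad 1\le i\le m,\quad 1\le j\le n.$$
A sequence $(H_i)$ of $\{0,1\}$-valued variables records the true states, with $H_i=0$ when $\mu_i=0$. Given $H_1,\dots,H_m$, the rows $(\mu_i,\sigma_i,\epsilon_{i1},\dots,\epsilon_{in})$ are independent, and the law of row $i$ depends only on $H_i$ and $n$. Given $(H_i,\mu_i,\sigma_i)$, the errors in row $i$ are independent with mean zero and variance $\sigma_i^2>0$. They need not be identically distributed. Their average kurtosis is
$$\kappa_i=\frac1{n\sigma_i^4}\sum_{j=1}^nE(\epsilon_{ij}^4\mid H_i,\mu_i,\sigma_i).$$

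Let $T_i=\sqrt n\,\bar X_i/S_i$, where $\bar X_i$ and $S_i^2$ are the sample mean and the unbiased sample variance. Set $|T_i|=\infty$ if $S_i=0$. Hypothesis $i$ is rejected at cut-off $t$ when $|T_i|\ge t$. Write $m_1=\sum_{i\le m}H_i$, $m_0=m-m_1$ and
$$F_h(t)=P(|T_i|\ge t\mid H_i=h),\qquad G_0(t)=P(|Z|\ge t)=2\bar\Phi(t),$$
where $Z$ is standard normal.

Fix $\alpha,\gamma\in(0,1)$ and an integer $k\ge1$. Limits are taken as $m\to\infty$, with $n=n_m\to\infty$ at an arbitrary rate. We assume the following.

- **(C1)** $m_1/m\to\pi_1$ a.s., where $0<\pi_1<1-\alpha$. Put $\pi_0=1-\pi_1$.
- **(C2)** Under each hypothesis, $\kappa_i$ is bounded in probability as $n\to\infty$.
- **(C3)** There are $\epsilon_0,c_0>0$ such that $P(|\sqrt n\mu_i/\sigma_i|\ge\epsilon_0\mid H_i=1)\ge c_0$ for all $n$.

One further condition is used only for the $k$-FWER.

- **(K)** $\log m=o(n^{1/3})$, and $\kappa_i\le K$ under the null hypothesis for some constant $K$.

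These are the conditions of [2], with the fourth moment assumption written in scale-free form; see Remark 2.2.

Define $z_\gamma$ and $\theta$ by $\bar\Phi(z_\gamma)=\gamma$ and $P(\mathrm{Poisson}(\theta)\ge k)=\gamma$. Given the states, $\alpha R-V$ has mean and variance
$$\mu_m(t)=\alpha m_1F_1(t)-(1-\alpha)m_0F_0(t),$$
$$\sigma_m^2(t)=\alpha^2m_1F_1(t)(1-F_1(t))+(1-\alpha)^2m_0F_0(t)(1-F_0(t)).$$
The critical values of [2], with denominators cleared, are
$$\begin{aligned}
t^{\rm fdtp}&=\inf\{t\ge0:\ \mu_m(t)\ge z_\gamma\sigma_m(t)\},\\
t^{\rm fdr}&=\inf\{t\ge0:\ m_0F_0(t)\le\gamma\,(m_0F_0(t)+m_1F_1(t))\},\\
t^{\rm fwer}&=\inf\{t\ge0:\ m_0F_0(t)\le\theta\}.
\end{aligned}$$
For discrete data, an infimum may not be attained. By the *tie rule* we mean that, in this case, only statistics strictly beyond the cut-off are rejected. The rule changes nothing when $|T_i|$ has no atoms.

**Theorem 2.1.** *Assume (C1)–(C3).*

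*(i) At the cut-off $t^{\rm fdtp}$, with the tie rule, $\limsup P(V\ge\alpha R)\le\gamma$. If $F_0$ and $F_1$ are continuous, the probability converges to $\gamma$.*

*(ii) At the cut-off $t^{\rm fdr}$, $\mathrm{FDR}\to\min(\gamma,\pi_0)$.*

*(iii) At the cut-off $t^{\rm fwer}$, $P(V\ge k)\to\gamma$ under (K). With the tie rule, $\limsup P(V\ge k)\le\gamma$ even without (K).*

*With the tie rule, all three error rates also have upper limit at most $\gamma$ when $m\to\infty$ and $n$ is fixed and sufficiently large.*

**Remark 2.1.** The proof in [2] tacitly takes the infimum in (i) to be attained, and (i) is false without some provision for ties. Let the errors be random signs, let $\mu_i=2$ under the alternative, and let $c=\alpha\pi_1/((1-\alpha)\pi_0)$ be irrational. Then $F_1=1$ on $[0,\sqrt{n-1}]$, and $F_0$ is a step function with rational values. For fixed large $n$, the cut-off is eventually the jump point $t$ with $F_0(t)>c>F_0(t+)$. Rejecting ties then gives $P(V\ge\alpha R)\to1$. The same happens if $n$ grows slowly enough.

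### 2.2. Main results

Let $\hat\pi_1$ be any estimator with $\hat\pi_1\to\pi_1$ a.s., and put $\hat\pi_0=1-\hat\pi_1$. Define
$$\hat p_m(t)=\frac1m\sum_{i=1}^m1_{\{|T_i|\ge t\}},\qquad \nu_m=\alpha\hat p_m-\hat\pi_0G_0,$$
and let $\tau_m^2$ be the positive part of
$$\alpha^2(\hat p_m-\hat\pi_0G_0)\Bigl(1-\frac{\hat p_m-\hat\pi_0G_0}{\hat\pi_1}\Bigr)+(1-\alpha)^2\hat\pi_0G_0(1-G_0).$$
The estimated critical values are
$$\begin{aligned}
\hat t^{\rm fdtp}&=\inf\{t\ge0:\ \sqrt m\,\nu_m(t)\ge z_\gamma\tau_m(t)\},\\
\hat t^{\rm fdr}&=\inf\{t\ge0:\ \hat\pi_0G_0(t)\le\gamma\hat p_m(t)\},\\
\hat t^{\rm fwer}&=\inf\{t\ge0:\ m\hat\pi_0G_0(t)\le\theta\}.
\end{aligned}$$

**Theorem 2.2.** *Assume (C1)–(C3). Then, almost surely,*

*(i) $\hat t^{\rm fdtp}-t^{\rm fdtp}\to0$;*

*(ii) $\hat t^{\rm fdr}-t^{\rm fdr}\to0$;*

*(iii) $\hat t^{\rm fwer}-t^{\rm fwer}\to0$, provided that (K) holds.*

**Remark 2.2.** The moment assumption in [2] is written $\limsup E\epsilon_{ij}^4<\infty$. Since $T_i$ is scale invariant, this has content only if the scale does not collapse. It implies (C2) whenever $1/\sigma_i$ is bounded in probability, for instance when the law of $\sigma_i$ does not depend on $n$. It implies the kurtosis bound in (K) when the null variance is a constant.

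For random variances, that bound cannot simply be omitted. Let the null errors be centered Bernoulli$(q_i)$ variables, with $q_i$ uniform on $(0,1/2)$. They are bounded by one and satisfy (C2). However, $|T_i|=\infty$ with probability at least $E(1-q_i)^n\ge1/(n+1)$. For $n=\lfloor\sqrt m\rfloor$, we eventually have $t^{\rm fwer}=\infty$, while $\hat t^{\rm fwer}$ is finite.

## 3. Two-sample $t$-test

Now let row $i$ consist of two conditionally independent samples of the kind described in Section 2.1. Sample $g=1,2$ has size $n_g$, mean $\mu_{gi}$ and variance $\sigma_{gi}^2$. The null hypothesis is $\mu_{1i}=\mu_{2i}$. Put
$$T_i^*=\frac{\bar X_{1i}-\bar X_{2i}}{(S_{1i}^2/n_1+S_{2i}^2/n_2)^{1/2}},\qquad b_i^2=\frac{\sigma_{1i}^2}{n_1}+\frac{\sigma_{2i}^2}{n_2}.$$
Let $n=\min(n_1,n_2)$, and let $\kappa_i$ be the larger of the two average kurtoses. In (C3), replace $\sqrt n\mu_i/\sigma_i$ by $(\mu_{1i}-\mu_{2i})/b_i$.

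**Theorem 3.1.** *With these changes, Theorems 2.1 and 2.2 hold for $T_i^*$.*

This corresponds to Theorems 3.1 and 3.2 of [2]. The ratio $n_1/n_2$ need not be bounded. Sharper tail estimates for $T_i^*$ are given by Chang, Shao and Zhou [4].

## 4. Concluding remarks and discussion

The FDR and FDTP cut-offs stay bounded, so weak convergence is enough to handle them. Only the $k$-FWER cut-off moves into the tail, and it involves only the null distribution. The fourth moment is what makes the tail estimate short: it gives an exponential bound for the lower tail of the sum of squares throughout the range $t=o(n^{1/6})$.

As in Theorem 2.2 of [2], strong consistency of $\hat\pi_1$ is a hypothesis. We have not treated the separate results of [2] on constructing such an estimator or on rates of convergence under independence.

## Appendix: Proofs of main results

Besides textbook facts on weak convergence, we use two classical inequalities.

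- *Berry–Esseen* [11, Chapter V]. If independent centered variables $\eta_j$ have total variance $s^2>0$, then $\sup_u|P(\sum\eta_j\le u)-\Phi(u/s)|\le Cs^{-3}\sum E|\eta_j|^3$, where $C$ is absolute.
- *Hoeffding* [7]. An average of $m$ independent $[0,1]$-valued variables differs from its mean by more than $\eta$ with probability at most $2e^{-2m\eta^2}$.

We write $a\sim b$ when $a/b\to1$.

### A.1. Preliminary lemmas

Consider one row and drop the index $i$. Put
$$\xi_j=\frac{\epsilon_j}{\sigma\sqrt n},\qquad \delta=\frac{\sqrt n\mu}{\sigma},\qquad A=\sum_j\xi_j,\qquad B^2=\sum_j\xi_j^2.$$
Then
$$T=\frac{A+\delta}{D},\qquad D^2=\frac{nB^2-A^2}{n-1}.\tag{A.1}$$
Given $(H,\mu,\sigma)$, the $\xi_j$ are independent and centered, with $\sum E\xi_j^2=1$ and $\sum E\xi_j^4=\kappa/n$.

**Lemma A.1.** *Assume (C2) and (C3). Every sequence of sample sizes tending to infinity has a subsequence along which $F_0\to G_0$ and $F_1\to G_1$ locally uniformly on $[0,\infty)$. Here $G_1$ is continuous, and $G_1/G_0$ increases strictly from $1$ to $\infty$.*

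*Proof.* Conditionally on $(H,\mu,\sigma)$, we have $EA^2=EB^2=1$, $\operatorname{Var}B^2\le\kappa/n$ and $\sum E|\xi_j|^3\le(\kappa/n)^{1/2}$. By (C2) and Chebyshev's inequality, $D\to1$ in probability. By Berry–Esseen, the conditional distribution function of $A$ tends uniformly to $\Phi$, in probability.

Choose a subsequence along which $|\delta|$, given $H=1$, converges in law to some $\Delta$ on the compact space $[0,\infty]$. By (C3), $P(\Delta\ge\epsilon_0)\ge c_0$. The function $g_d(t)=P(|Z+d|\ge t)$, with $g_\infty=1$, is continuous in $d\in[0,\infty]$. Hence
$$P(|A+\delta|\ge t\mid H=1)\to G_1(t):=Eg_\Delta(t).$$
Since $G_1$ is continuous and $D\to1$, we get $F_1\to G_1$ pointwise. Monotonicity makes the convergence locally uniform. The case $\delta=0$ gives $F_0\to G_0$.

For finite $d$, comparing the densities of $|Z+d|$ and $|Z|$ gives
$$\frac{g_d(t)}{G_0(t)}=E\bigl[e^{-d^2/2}\cosh(dZ)\ \big|\ |Z|\ge t\bigr].$$
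If $d>0$, the integrand is strictly increasing and unbounded in $|Z|$, so the ratio increases strictly from $1$ to $\infty$. This also holds for $d=\infty$. For $d=0$ the ratio is constantly $1$. Average over $\Delta$, which is positive with positive probability. ∎

For such a limit $G_1$ and for $a\in(0,1)$, define
$$p=\pi_0G_0+\pi_1G_1,\qquad f_a=ap-\pi_0G_0,\qquad t_a=\inf\{t\ge0:f_a(t)\ge0\}.$$

**Lemma A.2.** *The number $t_a$ is finite, and it is positive exactly when $a<\pi_0$. If functions $\varphi_m$ converge to $f_a$ locally uniformly, then $\inf\{t\ge0:\varphi_m(t)\ge0\}\to t_a$.*

*Proof.* By Lemma A.1, $f_a/G_0=a\pi_1G_1/G_0-(1-a)\pi_0$ is continuous and increases strictly from $a-\pi_0$ to $\infty$. Thus $f_a<0$ on $[0,t_a)$ and $f_a>0$ on $(t_a,\infty)$. For each $\eta>0$, eventually $\varphi_m<0$ on the possibly empty interval $[0,t_a-\eta]$, while $\varphi_m(t_a+\eta)>0$. ∎

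The next lemma is needed only for the $k$-FWER.

**Lemma A.3.** *Consider an array whose rows consist of finitely many independent centered variables $\xi_j$ with $\sum E\xi_j^2=1$. Put $A=\sum\xi_j$, $B^2=\sum\xi_j^2$ and $\beta=\sum E\xi_j^4$. If $x\to\infty$ and $x^6\beta\to0$, then*
$$P(|A|\ge xB)\sim G_0(x).$$

*Proof.* Put $y_j=x\xi_j$, $v_j=Ey_j^2$ and $r_j=E|y_j|^3$. Then $\sum v_j=x^2$ and $\rho:=\sum r_j\le(x^6\beta)^{1/2}\to0$. Let
$$\mathcal E=\{A\ge xB\}=\Bigl\{\sum y_j\ge x\bigl(\textstyle\sum y_j^2\bigr)^{1/2}\Bigr\}.$$

*Step 1: comparison with ordinary sums.* The arithmetic–geometric mean inequality gives
$$\Bigl\{\sum(y_j-y_j^2/2)\ge x^2/2\Bigr\}\subset\mathcal E.\tag{A.2}$$
Let $N$ be the number of $y_j$ that exceed $1$, let $Q'$ be the sum of their squares, and let $Q$ be the sum of the remaining squares. On $\mathcal E\cap\{N\le x^2\}$, two applications of Cauchy–Schwarz give
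$$\sum_{y_j\le1}y_j\ \ge\ x\sqrt{Q+Q'}-\sqrt{NQ'}\ \ge\ \sqrt{(x^2-N)Q}\ \ge\ \min(x^2-N,\,Q).\tag{A.3}$$
Adding $N$ yields $\sum\min(y_j,1)\ge\min(x^2,Q)$. Hence, for any fixed $s>0$,
$$\mathcal E\subset\Bigl\{\sum\min(y_j,1)\ge x^2-s\Bigr\}\cup\{N>x^2\}\cup\{Q<x^2-s\}.\tag{A.4}$$

The last two events have probability $o(\bar\Phi(x))$. First, $P(y_j>1)\le r_j$, so
$$P(N>x^2)\le e^{-x^2}Ee^N\le e^{-x^2+2\rho}.$$
Second, $EQ\ge x^2-\rho$, and $e^{-u}\le1-u+u^2/2$ for $u\ge0$. With $\lambda=x^2/s$, these give
$$P(Q<x^2-s)\le e^{\lambda(x^2-s)}Ee^{-\lambda Q}\le\exp\{-\lambda(s-\rho)+\lambda^2x^4\beta/2\}=e^{-x^2(1+o(1))}.$$

*Step 2: change of measure.* Take either $h(y)=y-y^2/2$ and $c=1/2$, or $h(y)=\min(y,1)$ and $c=1$. Put $Y=\sum h(y_j)-cx^2$. We claim that, for fixed $s\ge0$,
$$P(Y\ge-s)\sim e^s\bar\Phi(x).\tag{A.5}$$
In both cases, uniformly over all real $y$,
$$\begin{aligned}
e^h&=1+y+(c-\tfrac12)y^2+O(|y|^3),& he^h&=y+cy^2+O(|y|^3),\\
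h^2e^h&=y^2+O(|y|^3),& |h|^3e^h&=O(|y|^3).
\end{aligned}$$
For $|y|\le1$ this is Taylor's formula. For $|y|>1$ the left sides are bounded, because $h\le1$. Also $\max v_j\le\rho^{2/3}\to0$, and eventually $v_j^2\le r_j$ for all $j$. Therefore
$$M:=\prod_jEe^{h(y_j)}=\exp\{(c-\tfrac12)x^2+o(1)\}.$$

Define $d\tilde P=M^{-1}e^{\sum h(y_j)}\,dP$. Under $\tilde P$ the $h(y_j)$ are independent, with means $cv_j+O(r_j)$, variances $v_j+O(r_j)$ and third absolute central moments $O(r_j)$. Thus $Y$ has mean $o(1)$ and variance $x^2+o(1)$, and Berry–Esseen gives
$$\sup_u|\tilde P(Y\le u)-\Phi(u/x)|=o(1/x).$$
The function $u\mapsto e^{-u}1_{\{u\ge-s\}}$ has total variation $2e^s$. Integration by parts therefore gives
$$\begin{aligned}
P(Y\ge-s)&=Me^{-cx^2}\,\tilde E[e^{-Y};\,Y\ge-s]\\
&=e^{-x^2/2+o(1)}\bigl\{E[e^{-xZ};\,xZ\ge-s]+o(1/x)\bigr\}\\
&=(1+o(1))\,\bar\Phi(x-s/x)+o(e^{-x^2/2}/x).
\end{aligned}$$
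Since $\bar\Phi(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$, this proves (A.5).

By (A.2), (A.4) and (A.5), all limit points of $P(\mathcal E)/\bar\Phi(x)$ lie in $[1,e^s]$. Letting $s\downarrow0$ gives $P(\mathcal E)\sim\bar\Phi(x)$. The same holds for $-A$. The two one-sided events meet only where $B=0$, and this is part of the negligible event $\{Q<x^2-s\}$. ∎

Since the lemma holds for every such array, it holds uniformly over all laws with $\beta\le K/n$ when $x\to\infty$ and $x=o(n^{1/6})$. Under the null hypothesis, (A.1) shows that $|T|\ge t$ is equivalent to $|A|\ge xB$, where $x^2=nt^2/(n-1+t^2)$. For $t=o(n^{1/6})$ we have $x^2=t^2+o(1)$. Averaging over $\sigma$, we conclude that under (K),
$$F_0(t)\sim G_0(t)\qquad\text{whenever }t\to\infty\text{ and }t=o(n^{1/6}).\tag{A.6}$$

### A.2. Proof of Theorem 2.1

Fix a realization of $(H_i)$ for which (C1) holds, and condition on $H_1,\dots,H_m$. The unconditional statements will follow by bounded convergence. It suffices to show that every subsequence has a further subsequence along which the conclusions hold, so we may assume the convergence in Lemma A.1.

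Since $\sigma_m(t)\le\sqrt m$, we have, locally uniformly,
$$\frac{\mu_m-z_\gamma\sigma_m}{m}\to f_\alpha,\qquad \frac{\gamma(m_0F_0+m_1F_1)-m_0F_0}{m}\to f_\gamma.$$
Lemma A.2 now gives
$$t^{\rm fdtp}\to t_\alpha\in(0,\infty),\qquad t^{\rm fdr}\to t_\gamma\in[0,\infty).\tag{A.7}$$

(i) Let $t=t^{\rm fdtp}$. The variable $\alpha R-V=\sum_i(\alpha-1+H_i)1_{\{|T_i|\ge t\}}$ is a sum of independent terms, each within $1$ of its mean. Its variance $\sigma_m^2(t)$ tends to infinity, because $F_0(t)\to G_0(t_\alpha)\in(0,1)$. By Berry–Esseen,
$$P(V\ge\alpha R)=\bar\Phi\bigl(\mu_m(t)/\sigma_m(t)\bigr)+O(1/\sigma_m(t)).$$
If the infimum is attained, the first term is at most $\gamma$. If $F_0$ and $F_1$ are continuous, it equals $\gamma$, since $t>0$. If the infimum is not attained, the defining inequality holds for the right limits $F_h(t+)$. These are the rejection probabilities under the tie rule, so the same calculation applies.

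(ii) By (A.7) and Chebyshev's inequality, $V/m\to\pi_0G_0(t_\gamma)$ and $R/m\to p(t_\gamma)>0$ in probability. If $\gamma<\pi_0$, then $f_\gamma(t_\gamma)=0$ and the ratio of these limits is $\gamma$. Otherwise $t_\gamma=0$ and the ratio is $\pi_0$. Bounded convergence gives the limit of the FDR.

(iii) Assume (K). For fixed $u>0$ and large $m$, define $s_u$ by $m\pi_0G_0(s_u)=u$. Then $s_u\to\infty$ and $s_u^2=O(\log m)=o(n^{1/3})$. By (A.6), $m_0F_0(s_u)\to u$. Hence, for $0<u<\theta<v$, eventually
$$s_v\le t^{\rm fwer}\le s_u.\tag{A.8}$$
Since $F_0$ is monotone and $u,v$ are arbitrary, $m_0F_0(t^{\rm fwer})\to\theta$. The binomial variable $V$ therefore converges in law to $\mathrm{Poisson}(\theta)$, and $P(V\ge k)\to\gamma$.

Under the tie rule, without any condition on $n$, each true null is rejected with probability at most $\theta/m_0$. Thus $V$ is stochastically dominated by $\mathrm{Binomial}(m_0,\theta/m_0)$, which has the same Poisson limit.

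It remains to treat the FDTP and FDR for fixed $n$. The proof of Lemma A.1 shows that $\liminf_nF_1\ge c_0g_{\epsilon_0}$ and that $g_{\epsilon_0}(t)/G_0(t)\to\infty$. So there is a $b$ such that, for all large $n$,
$$F_0(b+1)>0,\qquad a\pi_1F_1(b)>(1-a)\pi_0F_0(b)\quad\text{for }a\in\{\alpha,\gamma\}.$$
Fix such an $n$. Both cut-offs are eventually at most $b$, so the null rejection probability $q$ stays away from zero. For the FDR, Chebyshev's inequality then gives $V/R-EV/ER\to0$ in probability, and $EV/ER\le\gamma$ by the tie rule. For the FDTP, the defining inequality forces $q\le\alpha\pi_1/((1-\alpha)\pi_0)+o(1)$. This constant is less than $1$ by (C1), so the variance again diverges and the argument of (i) applies. ∎

### A.3. Proof of Theorem 2.2

Apply Hoeffding's inequality conditionally on the states, and then the Borel–Cantelli lemma. Almost surely,
$$\hat p_m(t)-\frac{m_0F_0(t)+m_1F_1(t)}{m}\to0\qquad\text{for every rational }t\ge0.$$
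This step needs no relation between the data for different $m$. Fix an outcome for which it holds and for which $m_1/m\to\pi_1$ and $\hat\pi_1\to\pi_1$. The rest of the proof is deterministic.

(i), (ii) From any subsequence, extract a further one as in Lemma A.1. Along it, $\hat p_m\to p$ at the rationals, and hence locally uniformly by monotonicity. Since $\hat\pi_1\to\pi_1>0$, the functions $\tau_m$ are eventually uniformly bounded. Therefore, locally uniformly,
$$\nu_m-z_\gamma\tau_m/\sqrt m\to f_\alpha,\qquad \gamma\hat p_m-\hat\pi_0G_0\to f_\gamma.$$
By Lemma A.2, $\hat t^{\rm fdtp}\to t_\alpha$ and $\hat t^{\rm fdr}\to t_\gamma$. These are the limits in (A.7). Both differences thus tend to zero along a further subsequence of every subsequence, and so along the whole sequence.

(iii) Fix $0<u<\theta<v$. Since $m\hat\pi_0G_0(s_u)\to u$ and $m\hat\pi_0G_0(s_v)\to v$, the estimate $\hat t^{\rm fwer}$ eventually lies in the interval $[s_v,s_u]$ of (A.8). For each $\eta>0$, we have $G_0(s_v+\eta)/G_0(s_v)\to0$, whereas $G_0(s_u)/G_0(s_v)=u/v$. Hence $s_u-s_v\to0$. ∎

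### A.4. Proof of Theorem 3.1

The arguments in Sections A.2 and A.3 use the form of the statistic only through Lemma A.1, its proof, and (A.6).

Take as the $\xi_j$ the errors of the first sample divided by $n_1b_i$, together with the errors of the second divided by $-n_2b_i$. Conditionally, $\sum E\xi_j^2=1$ and $\sum E\xi_j^4\le\kappa/n$. Let $A_g$ and $B_g^2$ be the contributions of sample $g$ to $A$ and $B^2$. With $\delta=(\mu_{1i}-\mu_{2i})/b_i$,
$$T^*=\frac{A+\delta}{D},\qquad D^2=\sum_{g=1}^2\frac{n_gB_g^2-A_g^2}{n_g-1}.$$
Again $D\to1$ in probability, so the proof of Lemma A.1 is unchanged.

For (A.6), let $t\to\infty$ with $t=o(n^{1/6})$. Lemma A.3, applied to each rescaled sample, shows that $P(|A_g|\ge2tB_g)=o(G_0(t))$. Outside these two events,
$$(1-4t^2/n)B^2\le D^2\le(1+2/n)B^2.$$
Up to a negligible probability, the null event $\{|T^*|\ge t\}$ therefore lies between two events $\{|A|\ge xB\}$, each with $x^2=t^2+o(1)$. Lemma A.3 gives (A.6). ∎
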